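\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}

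\begin{document}

\title{Eigenvalue multiplicities of almost all Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost all Cayley graphs have only the automorphisms that their group forces on them. We prove analogous statements for eigenvalue multiplicities. Let $R$ be any group of order $n$, let $\rho$ be an irreducible representation of $R$, and let $S$ be a random inverse-closed subset. With probability $1-O(n^{-c})$, all eigenvalues of $\sum_{g\in S}\rho(g)$ are simple (or exactly double, if $\rho$ is quaternionic). With probability tending to $1$, this holds simultaneously for all $\rho$ of degree at least $(\log n)^C$. If $R$ has at most $n^c$ conjugacy classes, then almost all Cayley graphs on $R$ have irreducible eigenspaces. These are counterparts, for Cayley graphs, of the theorem of Tao and Vu that almost all graphs have simple spectrum.
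\end{abstract}
\maketitle

\section{Introduction}

Groups and graphs are finite throughout, and graphs are undirected, with loops allowed. For an inverse-closed subset $S$ of a group $R$, the \emph{Cayley graph} $\Cay(R,S)$ has vertex-set $R$, and $g$ is adjacent to $h$ when $gh^{-1}\in S$. Probabilities refer to the uniform choice of $S$ among the inverse-closed subsets. (Forbidding loops would change nothing, since they only translate the spectrum.)

How much symmetry does a typical Cayley graph have beyond that imposed by its group? For automorphisms, this question goes back to a conjecture of Babai, Godsil, Imrich and Lov\'asz~\cite{BG}, and the answer is that it has none. This was proved by Dobson, Spiga and Verret~\cite{DSV} for abelian groups, by Morris, Spiga and Verret~\cite{MSV} for generalised dicyclic groups, and by Xia and Zheng~\cite{XZ} for all other groups. Morris and Spiga~\cite{MS} settled the directed case. Recently Su and Xia~\cite{SX} showed that almost all vertex-transitive graphs are Cayley graphs.

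The same question can be asked about the spectrum. The group $R$ acts on each eigenspace of $\Cay(R,S)$, and this forces eigenvalues to be repeated. Does it account for all the repetition? Knowing the automorphism group does not decide this, since an asymmetric graph can have eigenvalues of large multiplicity. When no group is imposed, Babai conjectured that almost all graphs have simple spectrum, and Tao and Vu~\cite{TV} proved it.

In the presence of a group, the problem is known as that of \emph{generic irreducibility}, or of \emph{accidental degeneracy}. Zelditch~\cite{Ze} obtained a positive answer for Riemannian covers of large dimension, and noted that graphs remained untouched. See Morozov and Shelukhin~\cite{MoSh} for recent results on manifolds, and Berkolaiko and Liu~\cite{BL} for families of operators on symmetric graphs where the answer is negative. Those works have continuous parameters, so one can try to split an eigenvalue by a small perturbation. Cayley graphs admit no such perturbation. Their eigenvalue statistics have been studied numerically, for instance by Rivin and Sardari~\cite{RS}, but we know of no earlier result that determines the typical multiplicities in representations of unbounded degree.

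For $\chi\in\Irr(R)$, choose a unitary representation $\rho_\chi$ affording $\chi$ and put
\[
M_\chi=\sum_{g\in S}\rho_\chi(g).
\]
The spectrum of $\Cay(R,S)$ consists of the spectra of the Hermitian matrices $M_\chi$, each taken $\chi(1)$ times. Two further coincidences are unavoidable. The matrices $M_\chi$ and $M_{\bar\chi}$ have the same spectrum. Also, if the Frobenius--Schur indicator $\nu_\chi$ is $-1$, then all multiplicities in $M_\chi$ are even.

\begin{definition}
Let $m_\chi=2$ if $\nu_\chi=-1$, and $m_\chi=1$ otherwise. An eigenvalue of $M_\chi$ is \emph{accidental} if its multiplicity in $M_\chi$ exceeds $m_\chi$.
\end{definition}

Our first result makes no assumption on the group.

\begin{theorem}\label{th:all}
There are absolute constants $c,C>0$ such that the following hold for every group $R$ of order $n$.
\begin{enumerate}
\item For each $\chi\in\Irr(R)$, the probability that $M_\chi$ has an accidental eigenvalue is at most $Cn^{-c}$.
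\item For each $D\geq1$, the probability that some $M_\chi$ with $\chi(1)\geq D$ has an accidental eigenvalue is at most $C(\log n)^C/D+Cn^{-c}$.
\end{enumerate}
\end{theorem}

The real eigenspaces of $\Cay(R,S)$ are all irreducible $R$-modules exactly when there are no accidental eigenvalues and $M_\chi$, $M_\psi$ have disjoint spectra for $\psi\notin\{\chi,\bar\chi\}$. The graph then has the largest number of distinct eigenvalues that the group permits.

\begin{theorem}\label{th:few}
There are absolute constants $c,C>0$ such that, if $R$ has order $n$ and at most $n^c$ conjugacy classes, then with probability at least $1-Cn^{-c}$ every real eigenspace of $\Cay(R,S)$ is an irreducible $R$-module.
\end{theorem}

\begin{corollary}\label{cor:simple}
The following hold with probability tending to $1$ as $|R|\to\infty$.
\begin{enumerate}
\item If $R$ is simple, then no $M_\chi$ has an accidental eigenvalue.
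\item If $R$ is symmetric, alternating, or simple of Lie type with rank above an absolute constant, then every real eigenspace of $\Cay(R,S)$ is irreducible.
\item If $R=\Sym(m)$, then $\Cay(R,S)$ has exactly $|\{g\in R\mid g^2=1\}|$ distinct eigenvalues.
\end{enumerate}
\end{corollary}

Some restriction on the degree is needed in Theorem~\ref{th:all}(2), and some restriction on $R$ is needed in Theorem~\ref{th:few}. We do not settle whether Corollary~\ref{cor:simple}(2) extends to groups of small rank, such as $\mathrm{PSL}(2,q)$.

The method of~\cite{TV} relies on independent matrix entries, which $M_\chi$ does not have. We use instead the fact that coincidences are preserved by Galois conjugation. A count modulo a prime shows that a coincidence is unlikely unless the eigenvalue has very large algebraic degree, in which case its conjugates give very many coincidences. An analytic argument shows that very many coincidences are also unlikely. Counting invariant subspaces modulo primes is a familiar device for other random matrices; see Wood~\cite{Wo}, Huang~\cite{Hu}, Eberhard~\cite{Eb}, and Ferber, Jain, Sah and Sawhney~\cite{FJSS}. Our proofs use no form of the Riemann hypothesis, and the classification of finite simple groups enters only in Corollary~\ref{cor:simple}(1).

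Section~\ref{sec:prelim} contains notation and two counting lemmas. Theorem~\ref{th:all} is proved in Section~\ref{sec:single} and Theorem~\ref{th:few} in Section~\ref{sec:different}. Section~\ref{sec:related} contains the proof of the corollary and two examples. The analytic ingredient, Theorem~\ref{th:real}, needs different methods and is proved last, in Section~\ref{sec:real}.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive absolute constants, which may change between occurrences. We write $a\lesssim b$ for $a\leq C(\log n)^Cb$, and we always assume that $n=|R|$ is sufficiently large. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

The letter $\kappa$ ranges over the sets $\{g,g^{-1}\}$ with $g\in R$. Each lies in $S$ independently with probability $1/2$. We put $b_\kappa=\sum_{g\in\kappa}g$ and $\widehat S=\sum_{g\in S}g$. Finally, $f_\chi=[\Q(\chi):\Q]$ is the number of Galois conjugates of $\chi$.

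\subsection{Concentration}
The following inequalities are~\cite[Theorem~1.3]{Tr}, applied to Hermitian dilations, and~\cite[Theorem~5.3]{BLM}.

\begin{lemma}\label{lem:conc}
Let $u>0$.
\begin{enumerate}
\item If $Y_i$ are independent $d\times d$ matrices with mean zero and $\|Y_i\|\leq a_i$, then $\PP(\|\sum Y_i\|\geq u)\leq4d\exp(-u^2/(8\sum a_i^2))$.
\item Let $F$ be a real function of independent uniform signs $\xi=(\xi_i)$, and let $\xi^i$ be $\xi$ with the $i$th sign reversed. If $\sum_i(F(\xi)-F(\xi^i))^2\leq v$ for all $\xi$, then $\PP(F>\EE F+u)\leq\exp(-u^2/v)$.
\end{enumerate}
\end{lemma}

\subsection{Reduction modulo a prime}
For $y\geq C\log n$, the product of the primes in $[y/2,y]$ exceeds $2n$, so one of them does not divide $2n$.

\begin{notation}\label{not:p}
Let $p\nmid2n$ be a prime with $\log n\leq p\leq n$, and fix a prime above $p$ in the ring of all algebraic integers. Let $\Lambda=\F_pR$, and let $*$ be the linear extension of inversion to $\Lambda$. Call $x$ \emph{symmetric} if $x^*=x$.

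A character $\chi\in\Irr(R)$ of degree $d$ determines a simple factor $\End_E(V)$ of $\Lambda$. Here $E$ is generated by the reduced values of $\chi$, so $[E:\F_p]\leq f_\chi$, and $\dim_EV=d$. Let $\fA$ be the sum of this factor and its image under $*$. Let $J$ be the image in $\End_E(V)$ of the symmetric elements. There are four cases, which also define $q$.
\begin{enumerate}
\item[(O)] $\nu_\chi=1$, $E=\F_q$, and $R$ preserves a non-degenerate symmetric form $h$ on $V$.
\item[(Sp)] $\nu_\chi=-1$, $E=\F_q$, and $R$ preserves a non-degenerate alternating form $h$ on $V$.
\item[(U)] $\nu_\chi=0$, $\fA$ is simple, $E=\F_{q^2}$, and $R$ preserves a non-degenerate Hermitian form $h$ on $V$.
\item[(L)] $\nu_\chi=0$, $\fA$ has two simple factors, and $E=\F_q$.
\end{enumerate}
In case (L) we have $J=\End_E(V)$. Otherwise $J$ consists of all operators that are self-adjoint for $h$.
\end{notation}

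Since $p\nmid n$, the character $\chi$ is afforded by a lattice over the integers of the unramified field $\Q_p(\chi)$, and $V$ is the reduction of this lattice. Algebraic integers in $\Q(\chi)\cap\mathbb R$ reduce into $\F_q$. In particular, the characteristic polynomial of $M_\chi$ reduces to that of $\widehat S$ on $V$, which lies in $\F_q[t]$.

\subsection{Counting lemmas}
Let $T\subseteq R$ contain each element independently with probability $1-\exp(-1/p^2)$. We regard $x\in\Lambda$ as a function on $R$, and put
\[
\omega(x)=\exp(-|\supp x|/p^2)=\PP(x\text{ vanishes on }T).
\]
For a subspace $\mathcal C$ of $\Lambda$, let $\mathcal C_T$ consist of its elements that vanish on $T$. Dimensions in this subsection are over $\F_p$. The first proof is a two-sided version of the translation argument for the uncertainty principle; compare~\cite{Me}.

\begin{lemma}\label{lem:restrict}
Assume Notation~$\ref{not:p}$. Let $\fL$ be a left ideal and $\fR$ a right ideal of $\Lambda$, both of dimension $D$, and let $\fB$ be a two-sided ideal of dimension $D_0$. Suppose that
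\begin{equation}\label{eq:size}
(D+D_0)p^2\log n\leq c_1n,
\end{equation}
where $c_1$ is a sufficiently small absolute constant. Then, for every positive integer $j\geq D/100$,
\[
\PP\bigl(\dim(\fL+\fR+\fB)_T\geq j\bigr)\leq n^{-1000j}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C\leq\fL+\fR+\fB$ have dimension $i\geq j$. Let $\Sigma$ be the union of the supports of its elements, and let $w=|\Sigma|$. We claim that $w\geq\beta i$, where $\beta=cn/(D+D_0)$. Since $i\leq2(D+D_0)$, we may assume $w\leq n/2$. Put $m=\lfloor\sqrt{n/(2w)}\rfloor$, so that $m^2\geq n/(8w)$.

Choose $Z\subseteq\Sigma$ of size $i$ and a basis $(x_z)_{z\in Z}$ of $\mathcal C$ with $x_z(z')=\delta_{zz'}$ on $Z$. Choose $g_1,\dots,g_m,h_1,\dots,h_m\in R$ independently and uniformly. The point $g_azh_b$ lies in some $g_{a'}\Sigma h_{b'}$ with $(a',b')\neq(a,b)$ with probability at most $m^2w/n\leq1/2$. The elements $g_ax_zh_b$ for which this does not happen are linearly independent. They lie in $\sum_b\fL h_b+\sum_ag_a\fR+\fB$, so
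\[
m^2i/2\leq2mD+D_0.
\]
Hence $m\leq8D/i\leq800$ or $m^2\leq4D_0/i$. Either inequality gives the claim.

Now give the elements of $R$ independent exponential arrival times of rate $1$, and let $T$ be the set that has arrived by time $p^{-2}$. Consider the subspace of $\fL+\fR+\fB$ vanishing on the elements that have arrived so far. While its dimension is $i\geq j$, the dimension drops at rate at least $\beta i$. Thus the probability in the lemma is at most the probability that at least $j$ of $n$ independent exponential variables of rate $\beta$ exceed $p^{-2}$. This is at most $n^j\exp(-\beta j/p^2)\leq n^{-1000j}$.
\end{proof}

\begin{lemma}\label{lem:lowrank}
Assume Notation~$\ref{not:p}$. Let $\fL$ be a left ideal of dimension $D$ with $\dim\End_\Lambda(\fL)\leq D/100$, and let $\fB$ be a two-sided ideal of dimension $D_0$ with $\fL\cap\fB=0$. If~\eqref{eq:size} holds, then
\[
\sum_{x:\ \Lambda x\cong\fL}\ \sum_{b\in\fB}\omega(x+b)\leq2p^{D/10}.
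\]
\end{lemma}

\begin{proof}
Write $\fL=\Lambda e$ with $e$ idempotent. By rank factorisation in each simple factor, every $x$ in the sum is $yz$ for some $(y,z)\in\Lambda e\times e\Lambda$. Call such pairs \emph{full}. At a full pair, the derivative $(y',z')\mapsto y'z+yz'$ has image $\Lambda x+x\Lambda$, and its kernel has dimension $\dim e\Lambda e\leq D/100$.

Let $N$ be the number of full pairs for which $yz$ agrees on $T$ with an element of $\fB$. The sum in the lemma is at most $\EE(N|\fB_T|)$. Lemma~\ref{lem:restrict}, with $\fL=\fR=0$, gives $\EE|\fB_T|^2\leq2$. By Cauchy--Schwarz it suffices to prove $\EE N^2\leq2p^{D/5}$. This is clear if $D=0$.

Suppose $D>0$. With probability at least $1-p^{2D}n^{-10D}$, we have $\dim(\Lambda x+x\Lambda+\fB)_T<D/100$ for every $x$ in the sum. Fix such a $T$. The condition defining $N$ is a system of quadratic equations in $2D$ unknowns over $\F_p$. At each full solution, the kernel of its Jacobian has dimension at most $D/50$. We can therefore fix at most $D/50$ coordinates so that the Jacobian in the remaining unknowns is injective. There are at most $2^{2D}p^{D/50}$ choices for these coordinates and their values. For each choice there are at most $2^{2D}$ solutions with injective Jacobian, by B\'ezout's theorem applied to generic linear combinations of the equations over $\overline{\F}_p$. Hence $N\leq16^Dp^{D/50}\leq p^{D/10}$.

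For every $T$ we have $N\leq p^{2D}$. Thus $\EE N^2\leq p^{D/5}+p^{6D}n^{-10D}\leq2p^{D/5}$.
\end{proof}

\section{Eigenvalues in a single representation}\label{sec:single}

Assume Notation~\ref{not:p}. For a monic $\varphi\in\F_q[t]$ of degree $k\geq1$, let $\cE(\chi,\varphi,\mu)$ be the event that $V$ has an $\widehat S$-invariant subspace of dimension $\mu k$ that is annihilated by $\varphi(\widehat S)$. We allow two characters in the next lemma, for use in Section~\ref{sec:different}.

\begin{lemma}\label{lem:modp}
Let $i$ range over $\{1\}$ or $\{1,2\}$. Let $\chi_i\in\Irr(R)$ determine distinct ideals $\fA_i$. Let $\varphi_i\in\F_{q_i}[t]$ be monic of degree $k_i\geq1$, and let $(\mu_i,\alpha_i)$ be $(m_{\chi_i},1)$ or $(m_{\chi_i}+1,3)$. Suppose that
\begin{equation}\label{eq:range}
p^2\log n\sum_if_{\chi_i}\chi_i(1)k_i\leq c_2n,
\end{equation}
where $c_2$ is a sufficiently small absolute constant. Then
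\[
\PP\Bigl(\bigcap_i\cE(\chi_i,\varphi_i,\mu_i)\Bigr)\leq\prod_i\bigl(Cq_i^{-\alpha_i}\bigr)^{k_i}.
\]
\end{lemma}

\begin{proof}
We omit the index $i$ when discussing one character. Put $r=\mu k$; we may assume $r\leq d$. At most $k$ indecomposable $E[t]$-modules are annihilated by $\varphi$, so the invariant subspace has at most $2^{r+k}$ possible isomorphism types. Fix one, say $N$, with $t$ acting as $A$. If $N$ occurs in $V$, then at least $|\Aut N|$ injective linear maps $\theta:N\to V$ satisfy $\widehat S\theta=\theta A$. We bound the expected number of these maps.

\smallskip\noindent\textbf{Step 1.} \emph{Counting embeddings.}
Outside case (L), a \emph{form} will mean a possibly degenerate form of the same kind as $h$. Let $H_j$ be the number of forms on $E^j$. A form $\gamma$ on $N$ is \emph{compatible} if $\gamma(Au,v)=\gamma(u,Av)$. If $\widehat S\theta=\theta A$, then $\theta$ pulls $h$ back to a compatible form. In case (L), we put $H_j=1$ and regard every $\theta$ as inducing one and the same compatible form.

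Fix $\gamma$, and choose the images of a basis of $N$ successively. If the first $j$ images span $U_j$, then $\gamma$ confines the next image $v$ to a coset $v_0+U_j^\perp$. In cases (O) and (U) it also prescribes $h(v,v)$, which is a polynomial over $\F_q$ of degree at most $2$ on this coset. If the polynomial is constant, then $v_0\in U_j$ and $U_j^\perp\leq U_j$, so no choice of $v$ keeps $\theta$ injective. Otherwise it takes the prescribed value on a proportion at most $2/q$ of the coset. In all four cases there are therefore at most $2|V|H_j/H_{j+1}$ choices for $v$. So at most
\[
Z=2^r|V|^r/H_r
\]
injections induce $\gamma$.

Suppose that the image must also contain a given subspace of dimension $j$. Choose the preimages of a basis of that subspace first, and then continue as before. Since $H_j\leq|E|^{j^2}$, the number of injections is now at most
\begin{equation}\label{eq:contain}
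Z\,|E|^{2rj}|V|^{-j}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{Fourier coefficients.}
Put $U=\theta N$. In case (L) we have $|J\theta|=|V|^r$. Otherwise, the elements of $J$ vanishing on $U$ correspond to forms on $V/U$, so $|J\theta|=H_d/H_{d-r}=H_r|E|^{r(d-r)}$.

The pairing $(x,y)\mapsto\sum_gx_gy_g$ is non-degenerate on symmetric elements. On those in $\fA$, it is a non-zero multiple of $\mathrm{Tr}_{E/\F_p}\tr(XY)$, where $X$ and $Y$ are the operators induced on $V$. It identifies the dual of $J\theta$ with a space $W(\theta)$ of symmetric elements of $\fA$. The Fourier coefficient of the law of $\widehat S$ at a symmetric $x$ has modulus
\[
\prod_\kappa\Bigl|\cos\Bigl(\frac\pi p\sum_{g\in\kappa}x_g\Bigr)\Bigr|\leq\omega(x).
\]
Since the $\fA_i$ are distinct, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\PP(\widehat S\theta_i=\theta_iA_i\text{ for all }i)\leq\prod_i|J_i\theta_i|^{-1}\sum_{x\in\bigoplus_iW(\theta_i)}\omega(x).
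\end{equation}

Let $x\in W(\theta)$ induce an operator $X$ of rank $\ell$, and put $D(x)=\dim_{\F_p}\Lambda x$. In case (L) we have $XV\leq U$; put $j=\ell$. In the other cases, pair $X$ with the self-adjoint operators $v\mapsto h(v,u)u'\pm h(v,u')u$, where $u,u'\in U^\perp$ and the sign is negative only in case (Sp). This shows that $XU^\perp\leq U\cap XV$. Since $\ker X=(XV)^\perp$, we have $\dim XU^\perp=\ell-\dim(U\cap XV)$. Hence $\dim(U\cap XV)\geq\ell/2$; put $j=\lceil\ell/2\rceil$.

In every case $\ell\leq2r$ and $|V|^j\geq p^{D(x)/2}$, and $U$ contains one of the at most $|E|^{2rj}$ subspaces of dimension $j$ in $XV$. Call the index $i$ \emph{small} if $r\leq d/200$. For a small index and given $x$ and $\gamma$, it follows from~\eqref{eq:contain} that at most
\[
Z|E|^{4rj}|V|^{-j}\leq Zp^{-2D(x)/5}
\]
injections $\theta$ induce $\gamma$ and have $x\in W(\theta)$. For any other index we use the bound $Z$.

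Now sum~\eqref{eq:fourier} over the $\theta_i$ inducing compatible forms. Let $\fB$ be the sum of the $\fA_i$ whose index is not small. Fix the ranks $\ell_i$ at the small indices. They determine the isomorphism type $\fL$ of the left ideal generated by the corresponding part of $x$. Since $\ell_i\leq d_i/100$, we have $\dim\End_\Lambda(\fL)\leq D/100$, where $D=\dim\fL$. Also,~\eqref{eq:range} implies~\eqref{eq:size}. Thus Lemma~\ref{lem:lowrank} applies. The sum of $2p^{D/10-2D/5}$ over all choices of ranks is bounded. So the expected number of solutions $(\theta_i)$ is at most
\begin{equation}\label{eq:first}
C\prod_iK_iZ_i/|J_i\theta_i|,
\end{equation}
where $K_i$ is the number of compatible forms on $N_i$.

\smallskip\noindent\textbf{Step 3.} \emph{Evaluating the bound.}
Put $e=\dim_E\End N$. Decompose $N$ into cyclic modules. A bilinear form on a cyclic module for which $A$ is self-adjoint is necessarily symmetric. Counting block by block gives $K=q^{(e+r)/2}$ in case (O) and $K=q^{(e-r)/2}$ in case (Sp). In case (U), the sesquilinear forms for which $A$ is self-adjoint are the homomorphisms from $N$ to its conjugate dual. These have dimension at most $e$ over $E$, so $K\leq q^e$. We obtain the following upper bounds.
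\[
\begin{array}{c|cccc}
&\text{(O)}&\text{(Sp)}&\text{(U)}&\text{(L)}\\\hline
2^{-r}Z/|J\theta|&q^{-r}&q^r&1&1\\
K&q^{(e+r)/2}&q^{(e-r)/2}&q^e&1\\
2^{-r}KZ/(|J\theta||E|^e)&q^{-(e+r)/2}&q^{-(e-r)/2}&q^{-e}&q^{-e}
\end{array}
\]

For an irreducible $\pi\in E[t]$, let $a_{\pi,j}$ be the dimension of $\pi^{j-1}N/\pi^jN$ over $E[t]/(\pi)$. Then $r=\sum a_{\pi,j}\deg\pi$ and $e=\sum a_{\pi,j}^2\deg\pi$, and $a_{\pi,j}=0$ unless $\pi^j$ divides $\varphi$. By Cauchy--Schwarz, $e\geq r^2/k=\mu^2k$. Hence every entry in the last row is at most $q^{-\alpha k}$. Finally, $|\Aut N|\geq2^{-r}|E|^e$ and $r\leq3k$. Dividing~\eqref{eq:first} by $\prod_i|\Aut N_i|$ and summing over the types $N_i$ proves the lemma.
\end{proof}

Condition~\eqref{eq:range} excludes eigenvalues of very large degree. For those we use the following result, which is proved in Section~\ref{sec:real}.

\begin{theorem}\label{th:real}
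There is an absolute constant $c_0>0$ such that the following hold for large $n$ and every $\chi\in\Irr(R)$ of degree $d\geq2$.
\begin{enumerate}
\item The expected number of distinct accidental eigenvalues of $M_\chi$ is at most $dn^{-c_0}$.
\item If $\psi\in\Irr(R)\setminus\{\chi,\bar\chi\}$ and $\max(2,dn^{-c_0})\leq\psi(1)\leq d$, then the expected number of distinct common eigenvalues of $M_\chi$ and $M_\psi$ is at most $dn^{-c_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~$\ref{th:all}$]
We start with (2), and may assume $D\geq(\log n)^5$. Let $\chi$ have degree $d\geq D$, and put $f=f_\chi$ and $F=\Q(\chi)\cap\mathbb R$. Suppose that $M_\chi$ has an accidental eigenvalue, with minimal polynomial $\varphi$ of degree $k$ over $F$. The characteristic polynomial of $M_\chi$ lies in $F[t]$, so all $k$ roots of $\varphi$ are accidental.

Let $p$ be as in Notation~\ref{not:p}. Since $M_\chi$ is diagonalisable, the representation over $\Q_p(\chi)$ has an $\widehat S$-invariant subspace of dimension $(m_\chi+1)k$ annihilated by $\varphi(\widehat S)$. Intersect it with the lattice and reduce modulo $p$. This shows that $\cE(\chi,\tilde\varphi,m_\chi+1)$ holds for the reduction $\tilde\varphi$ of $\varphi$. There are $q^k$ possibilities for $\tilde\varphi$. By Lemma~\ref{lem:modp}, an accidental eigenvalue of degree $k$ therefore occurs with probability at most
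\begin{equation}\label{eq:degree}
(C/p^2)^k,\qquad\text{provided that }p^2fdk\log n\leq c_2n.
\end{equation}

\smallskip\noindent\textbf{Case 1.} $k\leq\log n$.
Define $y$ by $y^2=c_2n/(fd(\log n)^2)$. As $fd^2\leq n$, we have $y^2\geq c_2(\log n)^3$, so we can take $p\in[y/2,y]$. By~\eqref{eq:degree}, this case has probability $\lesssim fd/n\leq D^{-1}fd^2/n$.

\smallskip\noindent\textbf{Case 2.} $\log n<k\leq n/(fd(\log n)^4)$.
Take $p\leq C\log n$. By~\eqref{eq:degree}, this case has probability at most $n^{-2}$.

\smallskip\noindent\textbf{Case 3.} $k>n/(fd(\log n)^4)$.
There are at least $k$ accidental eigenvalues. By Theorem~\ref{th:real}(1) and Markov's inequality, this case has probability $\lesssim n^{-c_0}fd^2/n$.

\smallskip
If $M_\chi$ has an accidental eigenvalue, then so does $M_{\chi'}$ for every Galois conjugate $\chi'$. It is therefore enough to sum over one character from each Galois orbit. The corresponding numbers $fd^2/n$ add up to at most $1$, and (2) follows.

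For (1), let $\chi$ have any degree $d$. If $d\geq n^{c_0/2}$, use (2). If $2\leq d<n^{c_0/2}$, use Theorem~\ref{th:real}(1). If $d=1$, there is nothing to prove.
\end{proof}

\section{Eigenvalues in different representations}\label{sec:different}

\begin{lemma}\label{lem:common}
Assume Notation~$\ref{not:p}$. Let $\chi,\psi\in\Irr(R)$ with $\psi\notin\{\chi,\bar\chi\}$. Let $\lambda\in\overline{\F}_p$ have degree $j$ over $\F_p$, where
\[
2jp^2(f_\chi\chi(1)+f_\psi\psi(1))\log n\leq c_2n.
\]
Then $\lambda$ is a root of the reduced characteristic polynomials of both $M_\chi$ and $M_\psi$ with probability at most $(C/p^2)^j$.
\end{lemma}

\begin{proof}
Let $P\in\F_q[t]$ be the reduced characteristic polynomial of $M_\chi$. If a monic squarefree polynomial $\varphi\in\F_q[t]$ divides $P$, then $\cE(\chi,\varphi,m_\chi)$ holds. In case (Sp) this uses the fact that an eigenspace of a self-adjoint operator is the radical of an alternating form, and so has even dimension. Let $\varphi$ be the minimal polynomial of $\lambda$ over $\F_q$. Its degree $k$ satisfies $k\leq j$ and $q^k\geq p^j$. The same remarks apply to $\psi$. If $\chi$ and $\psi$ determine different ideals $\fA$, Lemma~\ref{lem:modp} now gives the result.

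Suppose that they determine the same ideal. After replacing $\psi$ by $\bar\psi$ if necessary, its reduction is the twist of that of $\chi$ by a power $\sigma$ of the Frobenius automorphism. This $\sigma$ is non-trivial on $\F_q$, since otherwise $\psi\in\{\chi,\bar\chi\}$. The event in question says that $\lambda$ and $\sigma^{-1}(\lambda)$ are both roots of $P$.

If these two elements are not conjugate over $\F_q$, apply Lemma~\ref{lem:modp} to the product of their minimal polynomials. This gives the bound $(C/q)^{2k}$. If $\sigma^{-1}(\lambda)=\tau(\lambda)$ for an automorphism $\tau$ fixing $\F_q$ pointwise, then $\sigma\tau$ fixes $\lambda$ but is non-trivial on $\F_q$. Thus $\F_q(\lambda)$ properly contains $\F_p(\lambda)$, so $q^k\geq p^{2j}$, and we apply Lemma~\ref{lem:modp} to $\varphi$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:few}$]
Suppose that $R$ has at most $n^\gamma$ conjugacy classes, where $\gamma\leq c_0/20$ is a sufficiently small positive constant. By Theorem~\ref{th:all}(1), there is an accidental eigenvalue with probability $O(n^{-\gamma})$.

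Fix $\chi$ and $\psi\notin\{\chi,\bar\chi\}$ with $\psi(1)\leq\chi(1)=d$. Suppose that $M_\chi$ and $M_\psi$ have a common eigenvalue, of degree $k$ over $\Q(\chi,\psi)$. Since $f_\chi,f_\psi\leq n^\gamma$, its degree over $\Q$ is at most $n^{2\gamma}k$.

\smallskip\noindent\textbf{Case 1.} $k\leq n^{1-10\gamma}/d$.
Take $p\in[n^{3\gamma}/2,n^{3\gamma}]$. The reduction of the eigenvalue has degree $j\leq n^{1-8\gamma}/d$ over $\F_p$, so Lemma~\ref{lem:common} applies. This case has probability at most $\sum_{j\geq1}p^j(C/p^2)^j=O(n^{-3\gamma})$.

\smallskip\noindent\textbf{Case 2.} $k>n^{1-10\gamma}/d$.
There are at least $k$ common eigenvalues. Since $d^2\leq n$, this is possible only if $\psi(1)\geq n^{1/2-10\gamma}\geq dn^{-10\gamma}$. By Theorem~\ref{th:real}(2), this case has probability at most $d^2n^{10\gamma-1-c_0}\leq n^{-3\gamma}$.

\smallskip
Summing over the at most $n^{2\gamma}$ pairs of characters completes the proof.
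\end{proof}

\section{Related results: simple groups, and two examples}\label{sec:related}

\begin{proof}[Proof of Corollary~$\ref{cor:simple}$]
The symmetric and alternating groups of degree $m$ have at most $2^{m+1}$ classes. A simple group of Lie type of untwisted rank $\ell$ over $\F_q$ has order between $q^{c\ell^2}$ and $q^{C\ell^2}$, and has at most $(6q)^\ell$ classes~\cite{LP}. Hence (2) follows from Theorem~\ref{th:few}.

All irreducible characters of $\Sym(m)$ have indicator $1$. So in (3) the number of distinct eigenvalues is $\sum_\chi\chi(1)$, which is the number of solutions of $g^2=1$.

For (1), the abelian case is trivial, and only the groups of Lie type remain. By~\cite{LS}, their non-trivial irreducible characters have degree at least $q^{c\ell}\geq\exp(c\sqrt{\log n})$. Now apply Theorem~\ref{th:all}(2).
\end{proof}

The groups $\mathrm Q_8\times\mathrm C_2^\ell$, which are exceptional in~\cite{MSV}, show that Theorem~\ref{th:few} does not hold for all groups. They have $5n/8$ irreducible characters, all real, and each $M_\chi$ is an integer scalar. By Lemma~\ref{lem:conc}(1), with probability tending to $1$, all but one of these integers have absolute value at most $\sqrt n\log n$. So many of them coincide.

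To see that small degrees must be excluded in Theorem~\ref{th:all}(2), let $R$ be the direct product of the dihedral group of order $8$ and $B=\mathrm C_2^\ell$. Let $a,b$ be non-commuting reflections and let $z$ be the central involution of the dihedral group. The characters of degree $2$ are indexed by $\theta\in\Irr(B)$. The corresponding matrix is scalar exactly when
\[
\sum_{u\in B}\theta(u)\bigl(1_S(gu)-1_S(gzu)\bigr)=0\qquad\text{for }g=a\text{ and }g=b.
\]
Each of these $n/8$ events has probability at least $c/n$. Two of them occur together only if four independent sums of $|B|/2$ terms vanish, which has probability at most $C/n^2$. By the second moment method, an accidental eigenvalue occurs with probability bounded away from zero.

\section{Proof of Theorem~\ref{th:real}}\label{sec:real}

We first show that eigenvalues do not crowd together, and that the entries of the matrix in its own eigenbasis are built from many small contributions. A slight random change of $S$ then acts on each cluster of eigenvalues like a Gaussian perturbation, and separates them.

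\begin{notation}\label{not:real}
Let $\chi$ have degree $d\geq2$, and put $\rho=\rho_\chi$ and $t=d/\sqrt n\leq1$. Let $\xi_\kappa$ be $1$ if $\kappa\subseteq S$ and $-1$ otherwise. Put
\[
B_\kappa=t\rho(b_\kappa),\qquad w_\kappa=2/|\kappa|,\qquad X=\sum_\kappa\xi_\kappa B_\kappa,\qquad X'=\sum_\kappa w_\kappa\xi_\kappa B_\kappa.
\]
Thus $X=2tM_\chi$. Let $\lambda_1,\dots,\lambda_d$ be its eigenvalues, and put $\varepsilon=n^{-1/200}$.
\end{notation}

We have $\sum_\kappa w_\kappa b_\kappa\otimes b_\kappa=\sum_g(g\otimes g^{-1}+g\otimes g)$ and $\sum_g\rho(ghg)=\nu_\chi(n/d)\rho(h^{-1})$. With Schur orthogonality, these give
\begin{align}
\sum_\kappa w_\kappa|\langle B_\kappa u,v\rangle|^2&\leq2d\|u\|^2\|v\|^2,\label{eq:schur1}\\
\sum_\kappa w_\kappa B_\kappa YB_\kappa&=d\bigl((\tr Y)I+\nu_\chi Y\bigr)\quad\text{if $Y$ is a polynomial in $X$}.\label{eq:schur2}
\end{align}
By Lemma~\ref{lem:conc}(1), with probability at least $1-n^{-2}$,
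\begin{equation}\label{eq:norm}
\max(\|X\|,\|X'\|)\leq d\log n.
\end{equation}

The next proof is a discrete, regularised form of the logarithmic energy calculation for Dyson's Brownian motion. The cubic expression is suggested by Voiculescu's formula for free Fisher information~\cite{Vo}.

\begin{lemma}\label{lem:cubic}
Assume Notation~$\ref{not:real}$. For $j\in\mathbb Z$, let $N_j$ be the number of eigenvalues of $X$ in $[j,j+1)$, counted with multiplicity. Then $\EE\sum_jN_j^3\lesssim d$.
\end{lemma}

\begin{proof}
Put $\eta=\lceil(\log n)^3\rceil$. Let $n_j$ count the eigenvalues in $[j\eta,(j+1)\eta)$, and let $\Theta=\sum_jn_j^3$. It suffices to show that $\EE\Theta\lesssim d$. Define
\[
\cG=(X\otimes I-I\otimes X+i\eta)^{-1},\qquad D_\kappa=B_\kappa\otimes I-I\otimes B_\kappa.
\]
We work in an orthonormal eigenbasis of $X$. Then $\cG$ is diagonal, with entries $g_{ab}=(\lambda_a-\lambda_b+i\eta)^{-1}$. Put $T_b=\sum_a|g_{ab}|$. Since $\|X\|\leq n$, the inequalities of H\"older and Young give
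\begin{equation}\label{eq:young}
\sum_bT_b^2\leq C\eta^{-2}(\log n)^2\Theta,\qquad
\sum_{a,b}|g_{ab}|^2\leq C\eta^{-2}\sum_jn_j^2\leq C\eta^{-2}\sqrt{d\Theta}.
\end{equation}
Let $\Phi_\kappa=\||\cG|^{1/2}D_\kappa|\cG|^{1/2}\|_F^2$. By~\eqref{eq:schur1}, $\sum_\kappa w_\kappa\Phi_\kappa\leq Cd\sum_bT_b^2$.

Reversing $\xi_\kappa$ does not change the law of $\log|\det\cG|$. Hence
\[
\EE\log|\det(I-2\xi_\kappa\cG D_\kappa)|=0.
\]
For $m\geq2$ we have $|\tr((\cG D_\kappa)^m)|\leq(4/\eta)^{m-2}\Phi_\kappa$. Expanding the logarithm and summing over $\kappa$, we get
\begin{equation}\label{eq:stationary}
-\EE\sum_\kappa w_\kappa\re\tr((\cG D_\kappa)^2)
\leq\EE\bigl|\tr\bigl(\cG(X'\otimes I-I\otimes X')\bigr)\bigr|+\frac{Cd(\log n)^2}{\eta^3}\EE\Theta.
\end{equation}
The trace on the right has modulus at most $2\|X'\|_F(\sum_bT_b^2)^{1/2}$, and $\EE\|X'\|_F^2\leq4d^3$. So the first term on the right is at most $Cd^{3/2}\eta^{-1}(\log n)(\EE\Theta)^{1/2}$.

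For the left side, put $G_b=(X-\lambda_b+i\eta)^{-1}$. By~\eqref{eq:schur2}, the terms with two factors $B_\kappa\otimes I$ contribute
\[
d\sum_b\bigl((\tr G_b)^2+\nu_\chi\tr(G_b^2)\bigr)
\]
to $\sum_\kappa w_\kappa\tr((\cG D_\kappa)^2)$. Those with two factors $I\otimes B_\kappa$ contribute the complex conjugate. The mixed terms contribute $-2\sum_{a,b}g_{ab}^2\sum_\kappa w_\kappa(B_\kappa)_{aa}(B_\kappa)_{bb}$. By~\eqref{eq:schur1} and~\eqref{eq:young}, the mixed terms and the terms involving $\nu_\chi$ are $O(d\eta^{-2}\sqrt{d\Theta})$.

For real $u,v,w$ with $u+v+w=0$, direct calculation gives
\[
\sum_{\text{cyclic}}\re\frac1{(u+i\eta)(v-i\eta)}
=\frac{\eta^2\bigl(3\eta^2+\frac12(u^2+v^2+w^2)\bigr)}{(u^2+\eta^2)(v^2+\eta^2)(w^2+\eta^2)}.
\]
This is positive, and is at least $3/(8\eta^2)$ if $|u|,|v|,|w|\leq\eta$. Apply it to the cyclic differences of every ordered triple of eigenvalues. We obtain $-\re\sum_b(\tr G_b)^2\geq\Theta/(8\eta^2)$. Thus~\eqref{eq:stationary} yields
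\[
\EE\Theta\leq C\eta(\log n)(d\,\EE\Theta)^{1/2}+C\eta^{-1}(\log n)^2\,\EE\Theta.
\]
The last term is at most $\frac12\EE\Theta$, and the lemma follows.
\end{proof}

The next proof uses random sampling to approximate an average of matrices, in the manner of Maurey's empirical method.

\begin{lemma}\label{lem:deloc}
Assume Notation~$\ref{not:real}$. With probability at least $1-n^{-2}$, all unit eigenvectors $u,v$ of $X$ satisfy $\sum_\kappa|\langle B_\kappa u,v\rangle|^3\leq C\varepsilon d$.
\end{lemma}

\begin{proof}
If $t\leq\varepsilon$, this follows from~\eqref{eq:schur1}. Assume therefore that $d>\varepsilon\sqrt n$. Let $\Gamma=\{g\in R\mid|\langle\rho(g)u,v\rangle|>\varepsilon\}$. By~\eqref{eq:schur1}, the sum in the lemma is at most $4\varepsilon d+8t^2|\Gamma|$. So it is enough to rule out $|\Gamma|>\varepsilon n/d$.

Suppose that $|\Gamma|>\varepsilon n/d$. For suitable $z_g\in\{\pm1,\pm i\}$, the matrix $A=|\Gamma|^{-1}\sum_{g\in\Gamma}z_g\rho(g)$ satisfies $|\langle Au,v\rangle|\geq\varepsilon/2$. Plancherel's formula gives $\|A\|_F^2\leq n/(d|\Gamma|)\leq1/\varepsilon$. By Lemma~\ref{lem:conc}(1), some average $A_0$ of $m=\lceil C\varepsilon^{-2}\log n\rceil$ of the matrices $z_g\rho(g)$, with repetitions allowed, has $\|A-A_0\|\leq\varepsilon/16$.

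At most $64\varepsilon^{-3}$ singular values of $A_0$ exceed $\varepsilon/4$. Since $\|A_0\|\leq1$, the projection of $u$ onto the span of the corresponding right singular vectors has norm at least $\varepsilon/8$. Hence $|\langle u,x\rangle|^2\geq2^{-12}\varepsilon^5$ for one of these vectors $x$. Fixing a singular basis for every possible $A_0$ in advance, we see that $x$ lies in a deterministic set of at most $d(4n)^m$ unit vectors.

For such an $x$ and an integer $y\in[-n,n]$, put
\[
h=\varepsilon^{10}d\geq1,\qquad G=(X-y-ih)^{-1},\qquad F=h\operatorname{Im}\langle Gx,x\rangle.
\]
If $y$ is nearest to the eigenvalue of $u$, then $F\geq2^{-13}\varepsilon^5$. We show that this is very unlikely for fixed $x$ and $y$.

The law of $S$ is invariant under conjugation, so $\EE G$ is scalar by Schur's lemma. H\"older's inequality and Lemma~\ref{lem:cubic} give
\[
\EE F=\frac1d\,\EE\sum_a\frac{h^2}{(\lambda_a-y)^2+h^2}\lesssim(h/d)^{2/3}=\varepsilon^{20/3}.
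\]
By the resolvent identity, reversing $\xi_\kappa$ changes $F$ by at most
\[
2h|\langle B_\kappa Gx,G^*x\rangle|+16t^2h^{-2}.
\]
By~\eqref{eq:schur1}, the squares of these changes sum to at most $C(dh^{-2}+d^2h^{-4})\leq C\varepsilon^{-40}/d$. Lemma~\ref{lem:conc}(2) now gives
\[
\PP(F\geq2^{-13}\varepsilon^5)\leq\exp(-c\varepsilon^{50}d)\leq\exp(-n^{1/5}).
\]
There are only $\exp(O(n^{1/100}(\log n)^2))$ pairs $(x,y)$, and the lemma follows.
\end{proof}

Let $W$ be a complex inner product space of dimension $N$. We consider real spaces $\cJ$ of operators on $W$, with the Frobenius inner product, of two kinds.
\begin{enumerate}
\item[(i)] $\cJ$ consists of all Hermitian operators, or of all those commuting with a fixed antiunitary map of square $\pm1$. Put $m=2$ if this square is $-1$, and $m=1$ otherwise. If $Y\in\cJ$ has eigenvalues $\mu_1\geq\dots\geq\mu_N$, let $\gap Y$ be the least $\mu_i-\mu_{i+1}$ with $m\mid i$.
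\item[(ii)] $\cJ$ is the direct sum of two spaces of kind (i), and $\gap Y$ is the distance between the spectra of the two blocks.
\end{enumerate}
An empty minimum is $\infty$. Otherwise $\gap$ is $2$-Lipschitz, and its zero set has measure zero.

\begin{lemma}\label{lem:gauss}
Let $Y_0\in\cJ$, and let $Y-Y_0$ be a standard Gaussian vector in $\cJ$. For $0<\delta\leq1$, we have $\PP(\gap Y\leq\delta)\leq CN^3\delta^{1/2}$.
\end{lemma}

\begin{proof}
We have $\PP(\|Y-Y_0\|_F>\delta^{-1/2})\leq N^2\delta$. In kind (i), fix a multiple $i$ of $m$. Let $\Omega$ be the set of $Y$ with $0<\mu_i-\mu_{i+1}\leq\delta$ and $\|Y-Y_0\|_F\leq\delta^{-1/2}$. Let $\Pi(Y)\in\cJ$ be the spectral projection for the $i$ largest eigenvalues. It is the gradient of the convex function $\mu_1+\dots+\mu_i$. Hence, for $s\geq0$, the map $Y\mapsto Y+s\Pi(Y)$ decreases neither distances nor Lebesgue measure.

If $s\leq\delta^{1/2}/N$, this map multiplies the Gaussian density at each point of $\Omega$ by at least $e^{-2}$. It increases $\mu_i-\mu_{i+1}$ by $s$, so the images of $\Omega$ for $s=0,\delta,2\delta,\dots$ are disjoint. Thus $\PP(\Omega)\leq e^2N\delta^{1/2}$, and we sum over $i$.

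In kind (ii), argue in the same way for each pair of eigenvalues from different blocks, with $\Pi$ the projection onto the block containing the larger one.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:real}$]
Put $L=n^{2c_0}$, where $c_0$ will be chosen small. In part (2), replace $\rho$ by $\rho_\chi\oplus\rho_\psi$ in Notation~\ref{not:real}, keeping $t=d/\sqrt n$, and use only eigenbases adapted to the two blocks. The second block is $d/\psi(1)\leq L$ times its own normalised matrix. So~\eqref{eq:schur1} and Lemma~\ref{lem:deloc} hold for these basis vectors with an extra factor of at most $L^2$, and~\eqref{eq:norm} is unchanged. Call $\xi$ \emph{typical} if~\eqref{eq:norm} and this form of Lemma~\ref{lem:deloc} hold. The probability that $\xi$ is not typical is $O(n^{-2})$. By a \emph{coincidence} we mean an accidental eigenvalue in part (1), and an eigenvalue common to the two blocks in part (2).

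Put $\tau=\varepsilon^{1/4}$. Reverse each $\xi_\kappa$ independently with probability $w_\kappa\tau^2/d$, and let $\zeta_\kappa$ indicate the reversal. The new matrix is
\[
X+H,\qquad H=-2\sum_\kappa\zeta_\kappa\xi_\kappa B_\kappa,
\]
and it has the same law as $X$. Until the last paragraph, we condition on a typical $\xi$.

For an integer $j$ with $|j|\leq d\log n+1$, let $U_j=(I+|X-j|)^{-1}$. Then $\sum_j\tr U_j\lesssim d$, so the number of $j$ with $\tr U_j>L$ is $\lesssim d/L$. Fix $j$ with $\tr U_j\leq L$, and write $U=U_j$. We claim that
\begin{equation}\label{eq:local}
\PP\bigl(X+H\text{ has a coincidence in }[j,j+1)\bigr)\leq1/L.
\end{equation}

Let $P$ be the spectral projection of $X$ for $[j-1,j+2]$, and let $W$ be its image. Then $N=\dim W\leq3L$. Let $Y$ be the operator $P(X+H)P$ on $W$. An irreducible representation with real character commutes with an antiunitary map whose square is its indicator. This map preserves the part of $W$ in the corresponding block. Hence $Y$ and all $PB_\kappa P$ lie in the resulting space $\cJ$, which is of kind (i) in part (1) and of kind (ii) in part (2).

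\smallskip\noindent\textbf{Step 1.} \emph{Passing to $W$.}
Since $\EE H=-2\tau^2X'/d$, we have $\|\EE H\|\leq2\tau^2\log n$. By~\eqref{eq:schur1}, each entry of $H$ in the eigenbasis of $X$ has second moment at most $L^C\tau^2$. Therefore $\EE\|U^{1/2}HU^{1/2}\|_F^2\leq L^C\tau^2$. Outside an event of probability at most $L^C\tau^{1/2}$, we thus have
\[
\|U^{1/2}HU^{1/2}\|\leq\beta,\qquad\text{where }\beta=\tau^{3/4}.
\]

Assume this. Suppose that $(X+H-\lambda)(u+U^{1/2}v)=0$, where $\lambda\in[j,j+1)$, $u\in W$ and $v\in W^\perp$. On $W^\perp$ we have $|X-\lambda|\geq U^{-1}/3$, and on $W$ we have $U^{-1}\leq3I$. Multiplying the equation by $U^{1/2}$ and projecting onto $W^\perp$ gives $(1/3-\beta)\|v\|\leq2\beta\|u\|$. Projecting the original equation onto $W$ then gives
\[
\|(Y-\lambda)u\|\leq2\beta\|v\|\leq C\beta^2\|u\|.
\]
So $P$ is injective on the $\lambda$-eigenspace of $X+H$. In each block, the number of eigenvalues of $Y$ within $C\beta^2$ of $\lambda$ is at least the multiplicity of $\lambda$ in that block of $X+H$. A coincidence in $[j,j+1)$ therefore forces
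\[
\gap(Y/\tau)\leq\delta,\qquad\text{where }\delta=C\tau^{1/2}.
\]

\smallskip\noindent\textbf{Step 2.} \emph{Comparison with a Gaussian matrix.}
The vector $(Y-\EE Y)/\tau$ is a sum of independent centred vectors in $\cJ$, one for each $\kappa$. For $Z\in\cJ$, extended by zero on $W^\perp$, Schur orthogonality gives
\[
\sum_\kappa w_\kappa(\tr(ZB_\kappa))^2=2t^2\sum_g\bigl(\re\tr(Z\rho(g))\bigr)^2\geq d\|Z\|_F^2.
\]
Indeed, in a block with real character the traces are real, while in any other block their squares sum to zero. Different blocks contribute orthogonal functions, because $\psi\notin\{\chi,\bar\chi\}$. It follows that the covariance of $Y/\tau$ is at least the identity on $\cJ$. Since $\xi$ is typical, the third absolute moments of the summands add up to at most
\[
\frac{C}{\tau d}\sum_\kappa\|PB_\kappa P\|_F^3\leq L^C\varepsilon/\tau.
\]

Smooth the indicator of $\{\gap\leq3\delta\}$ by a bump function supported in a ball of radius $\delta$. The result can be chosen to have third derivatives at most $L^C\delta^{-3}$. It equals $1$ where $\gap\leq\delta$ and $0$ where $\gap>5\delta$. Following Lindeberg, replace the summands one at a time by centred Gaussian vectors with the same covariances. By Taylor's theorem, the expectation of the smoothed indicator changes by at most $L^C\delta^{-3}\varepsilon/\tau$. The resulting Gaussian vector is the sum of a standard one and an independent vector, so Lemma~\ref{lem:gauss} applies to it.

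The probability in~\eqref{eq:local} is therefore at most
\[
L^C\bigl(\tau^{1/2}+\tau^{1/4}+\varepsilon\tau^{-5/2}\bigr)\leq3L^C\varepsilon^{1/16}.
\]
For large $n$ the exponent $C$ does not depend on $c_0$. So~\eqref{eq:local} holds when $c_0$ is small enough.

\smallskip
Now remove the conditioning, and recall that $X+H$ has the law of $X$. Let $\mathcal I$ be the set of integers $j$ for which $X$ has a coincidence in $[j,j+1)$. We always have $|\mathcal I|\leq d$. Hence~\eqref{eq:norm} and~\eqref{eq:local} give $\EE|\mathcal I|\lesssim d/L$. Let $N_j$ count eigenvalues in the block of $\chi$, as in Lemma~\ref{lem:cubic}. By that lemma and H\"older's inequality, the expected number of coincidences is at most
\[
\EE\sum_{j\in\mathcal I}N_j\leq\Bigl(\EE\sum_jN_j^3\Bigr)^{1/3}\bigl(\EE|\mathcal I|\bigr)^{2/3}\lesssim dn^{-4c_0/3}.
\]
For large $n$ this is at most $dn^{-c_0}$.
\end{proof}

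\end{document}
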